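\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ck}{\mathcal K}
\newcommand{\cs}{\mathcal S}
\newcommand{\cw}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\sh}{\mathsf h}
\newcommand{\sv}{\mathsf v}
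\newcommand{\sbb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\sg}{\mathsf g}
\newcommand{\se}{\mathsf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}
\title[Sinai's walk and Brox's diffusion on path space]{The almost sure rate of convergence of Sinai's walk to Brox's diffusion on path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng, Gradinaru and Tindel coupled the environment of a rescaled Sinai walk of mesh $\delta$ with a Brownian potential, so that quenched expectations of smooth functions at a fixed time approach those of Brox's diffusion at rate $\delta^{1/17}$. Under the same hypotheses we determine the exact rate for the whole trajectory. We construct a coupling for which the quenched Wasserstein distance on path space is almost surely of order $\delta\log(1/\delta)$, and we show that no coupling gives a smaller order.
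\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sinai's walk is a nearest neighbour walk on $\Z$ whose transition probabilities are drawn at random, once and for all, without systematic bias. We use the lazy version considered in \cite{GGT}. Fix $\ep\in(0,1)$ and set $\sigma^2=1-\ep$. The environment is an i.i.d.\ sequence $\omega=\{\omega_i^+;\,i\in\Z\}$ in $(0,\sigma^2)$, defined under a probability $\bP$. We put $\xi_i=\log((\sigma^2-\omega_i^+)/\omega_i^+)$.

\begin{assumption}\label{hyp}
The variable $\xi_0$ is bounded and centered, and it has a density which belongs to $L^p$ for some $p>1$.
\end{assumption}

\noindent
This follows from the ellipticity, recurrence and regularity conditions of \cite[Definition 2.1]{GGT}. We write $\sigma_1^2=\bE[\xi_0^2]$ and $\kappa=\bE[\xi_0^3]/\sigma_1^3$. For $\delta\in(0,1)$, the rescaled walk $X^\delta$ starts from $0$ and is updated at the times $\delta^2,2\delta^2,\dots$. It stays put with probability $\ep$, and it moves from $i\delta$ to $(i\pm1)\delta$ with probability
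\begin{equation}\label{eq:walk}
\frac{\sigma^2}{1+\exp(\pm\sqrt\delta\,\xi_i)} .
\end{equation}

The continuous counterpart is Brox's diffusion. Given a two-sided Brownian motion $W$ with variance $\sigma_1^2$, this is the process $X^c$ started from $0$ with generator
\[
\frac{\sigma^2}{2}\,e^{W}\partial_x\big(e^{-W}\partial_x\big).
\]
(The potential of \cite{GGT} is $\sigma^2W$.) Sinai \cite{Si} and Brox \cite{Br} discovered that the discrete and continuous models both spread like the square of the logarithm of time. Seignourel \cite{Se} linked them by showing that the rescaled walk converges in law, as a process, to the diffusion.

A rate for this convergence was obtained by Geng, Gradinaru and Tindel \cite[Theorem 1.3]{GGT}. They fix $W$ and construct from it a copy of the environment for each $\delta$. By rough path methods they prove that, for $h\in C_b^3$ and $t\le T$, the quenched expectations satisfy
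\begin{equation}\label{eq:GGT}
\big|\E^\omega[h(X_t^c)]-\E^\omega[h(X^\delta_t)]\big|\le C_{h,T}(\omega)\,\delta^{1/17}.
\end{equation}

We compare the laws of the entire trajectories. Write $\|\gamma\|=\sup_{t\le T}|\gamma_t|$ and consider the quenched Wasserstein distance
\[
\cw_T(\delta)=\sup\Big\{\big|\E^\omega[F(X^c)]-\E^\omega[F(X^\delta)]\big| \,;\ |F(\gamma)-F(\gamma')|\le\|\gamma-\gamma'\|\Big\}.
\]
By Kantorovich duality, this is the least value of $\E^\omega\|X^c-X^\delta\|$ over all couplings of the two quenched laws. Our main result gives its exact order.

\begin{thm}\label{thm:main}
Under Assumption \ref{hyp} there are constants $0<c<C<\infty$, depending only on $\ep$, with the following properties.

\noindent\textnormal{(i)} There is a probability space carrying $W$ and, for every $\delta\in(0,1)$, a copy of the environment defining $X^\delta$, such that almost surely, for all $T>0$,
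\[
\limsup_{\delta\to0}\frac{\cw_T(\delta)}{\delta\log(1/\delta)}\le C .
\]
\textnormal{(ii)} For almost every $W$, every $T>0$ and every choice of the discrete environments,
\[
\liminf_{\delta\to0}\frac{\cw_T(\delta)}{\delta\log(1/\delta)}\ge c .
\]
\end{thm}

\begin{cor}\label{cor:main}
For the coupling in \textnormal{(i)} there is an almost surely finite $C_T(\omega)$ such that, for all Lipschitz functions $h$, all $t\le T$ and all $\delta\in(0,1/2]$,
\[
\big|\E^\omega[h(X_t^c)]-\E^\omega[h(X^\delta_t)]\big|\le C_T(\omega)\,\mathrm{Lip}(h)\,\delta\log(1/\delta).
\]
\end{cor}

\noindent We add four comments.

\noindent\textbf{(1)}\quad The exponent $1/17$ in \eqref{eq:GGT} becomes $1$, up to a logarithm. This exceeds the value $1/4$ which \cite{GGT} anticipates from higher order rough path expansions. The theorem also provides the Wasserstein bound left open there.

\noindent\textbf{(2)}\quad At a fixed time $t>0$, the exponent $1$ cannot be improved uniformly over Lipschitz functions, as $h=\mathrm{dist}(\cdot,\delta\Z)$ shows. We do not claim that the logarithm is needed at a fixed time, and we prove no lower bound for a single smooth $h$.

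\noindent\textbf{(3)}\quad Like \eqref{eq:GGT}, the result is quenched. We do not estimate the moments of $C_T(\omega)$, so no annealed rate is asserted.

\noindent\textbf{(4)}\quad For irregular one-dimensional diffusions, the Markov chain schemes of \cite{AKU,ALV} are shown there to converge on path space with exponents below $1/2$ in the spatial step. Those chains are tailored to the diffusion, whereas the law of our environment is prescribed. Polynomial rates for semigroups on resistance spaces are given in \cite{Oi}, and heat kernel bounds for $X^c$ in \cite{CW}. None of these results is used below.

\smallskip
The proof has two ingredients. The first is a deterministic comparison of path laws. It uses the conditional quantile construction of Koml\'os, Major and Tusn\'ady \cite{KMT}. Quantile transforms and diffusion bridges were used for the Euler scheme in \cite{AJK}. We compare the walk with the diffusion in its own piecewise constant potential, a classical companion of Sinai's walk (see \cite{HS}). We then deform the potential and follow the velocity of the path, in the spirit of \cite{Mo}. The error made at one scale would be repeated at logarithmically many scales. We cancel it by averaging the velocity over random subdivisions of time.

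The second ingredient is a new coupling of the environments. The construction of \cite{KMT} matches the potentials up to about $\sqrt\delta$, but we need their scale functions and speed measures to agree up to about $\delta$. We cut space into blocks of length close to $\sqrt\delta$ and cancel the error made in each block by a Cameron--Martin shift in the next one. When $\kappa\ne0$ there is only a logarithmic margin, so we shall keep track of powers of $\log(1/\delta)$.

Section \ref{sec:kernel} contains the heat kernel estimates, and Section \ref{sec:transport} the comparison of path laws. The environments are coupled in Section \ref{sec:env}. Theorem \ref{thm:main} is proved in Section \ref{sec:conv}.

\section{Walks and diffusions in a potential}\label{sec:kernel}

\subsection{Preliminaries}

Throughout the paper $\la=\log(1/\delta)$. We measure time in new units, so that $X^c$ has generator $\frac12e^W\partial_x(e^{-W}\partial_x)$ and the walk is updated at the multiples of $\sh=\sigma^2\delta^2$. This is harmless since $T$ is arbitrary.

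Except in Section \ref{sec:env}, the positive constants $c,C$ depend only on $\ep$, while $c_T,C_T$ may also depend on $T$. Their values may vary from one occurrence to the next. Statements involving $\delta$ are meant for $\delta$ small enough, depending on $\ep$, $T$ and the law of $\xi_0$. An event is \emph{negligible} if its probability is $O(\delta^A)$ for every $A$. We write $\phi_t$ for the centered Gaussian density of variance $t$, and $\phi=\phi_1$. The increments of a function $I$ are denoted by $I(x,y)=I(y)-I(x)$.

\begin{defn}
A \emph{potential} is a locally bounded function $V$ with at most countably many discontinuities. It is \emph{$H$-regular} on an interval if, on that interval,
\[
|V(x)-V(y)|\le H(|x-y|\vee\delta)^{1/3}\qquad\text{whenever }|x-y|\le1 .
\]
A \emph{string} is a pair $(s,m)$ of exponentials of potentials. It is \emph{$\theta$-flat at scale $r$} if $|\log(sm)|\le\theta$ on $\R$, and $|\log s(x)-\log s(y)|\le\theta$ whenever $|x-y|\le r$.
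\end{defn}

The diffusion of a string has generator $\mathcal L=\frac1{2m}\partial_x(\frac1s\partial_x)$. We call $p_t(x,y)$ its symmetric transition density with respect to $m(y)dy$. The diffusion $X^V$ in the potential $V$ corresponds to $(s,m)=(e^V,e^{-V})$. Dividing space by $r$ and time by $r^2$ turns flatness at scale $r$ into flatness at scale $1$.

\begin{notation}
We always assume $\theta\le\theta_0$, where $\theta_0=\theta_0(\ep)$ is small and will be decreased finitely many times. Given $\theta$ and $Z\ge1$, the symbol $O^*(a)$ denotes a quantity bounded by $Ca\exp(C\theta^cZ^2)$, with constants independent of $\theta_0$. Up to a change of constants,
\[
\theta^cZ^C=O^*(\theta^c),\qquad e^{O(\theta^cZ^2)}=1+O^*(\theta^c),\qquad 1+O^*(\theta^c)\le e^{C\theta^cZ^2}.
\]
\end{notation}

For $|b|\le\pi$ and bounded $a\ge0$ we have $|\ep+\sigma^2\cos b|\le1-cb^2$ and $|\cosh(a+ib)-\cos b|\le C(a^2+a|b|)$. We may therefore fix $\beta\in(0,1/2]$ such that
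\begin{equation}\label{eq:beta}
\big|\ep+\sigma^2\cosh(a+\beta|b|+ib)\big|\le e^{Ca^2-cb^2},\qquad 0\le a\le1,\quad |b|\le\pi .
\end{equation}
Let $\Sigma=\{k\in\mathbb C;\ |k|\ge1,\ \operatorname{Re}k\ge\beta|\operatorname{Im}k|\}$.

\subsection{Estimates for the continuous heat kernel}

We begin with the kernel $g_k$ of $(k^2-2\mathcal L)^{-1}$ with respect to $m(y)dy$.

\begin{lem}\label{lem:green}
Let $(s,m)$ be $\theta$-flat at scale $1$ and let $k\in\Sigma$. The equation $(f'/s)'=k^2mf$ has solutions $f_\pm$ without zeros, positive if $k$ is real, such that $f_\pm'/f_\pm=\mp k(1+O(\theta))$. Moreover, with $d=|x-y|$,
\begin{equation}\label{eq:green}
m(y)g_k(x,y)=\frac{e^{-kd+O(\theta(1+|k|d))}}{2k},\qquad
\frac{\partial_xg_k(x,y)}{g_k(x,y)}=k\operatorname{sgn}(y-x)(1+O(\theta)).
\end{equation}
\end{lem}

\begin{proof}
The function $f_+=\exp(-k\int su)$ is a solution if $u'=k(su^2-m)$. Define $\log\bar s(x)=\int_x^{x+1}\log s$, so that $|\log(\bar s/s)|\le\theta$ and $|(\log\bar s)'|\le\theta$. With $u=(1+w)/\bar s$, the equation reads $w'=2kw+kN(x,w)$. For $|w|\le1$ we have $N=O(\theta+|w|^2)$ and $\partial_wN=O(\theta+|w|)$. Since $\operatorname{Re}k\ge c|k|$, the map
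\[
w\longmapsto-\int_x^\infty ke^{-2k(z-x)}N(z,w(z))\,dz
\]
is a contraction of a ball $\{\|w\|_\infty\le C\theta\}$. Its fixed point gives $f_+$, and $f_-$ is obtained by reflection. The function $f_\pm$ belongs to $L^2(m\,dx)$ near $\pm\infty$. Hence, for $x\le y$, the kernel $g_k(x,y)$ equals $f_-(x)f_+(y)$ divided by the constant $(f_-'f_+-f_-f_+')/s$. This yields \eqref{eq:green}.
\end{proof}

\begin{prop}\label{prop:heat}
Let $(s,m)$ be $\theta$-flat at scale $1$. For $t\in[1/3,1]$ and $Z=1+|x-y|$,
\begin{equation}\label{eq:heat}
m(y)p_t(x,y)=\phi_t(y-x)\,e^{O(\sqrt\theta Z^2)},\qquad \partial_x\log p_t(x,y)=\frac{y-x}t+O^*(\theta^c).
\end{equation}
\end{prop}

\begin{proof}
By scaling we take $t=1$. Let $\Gamma\subset\Sigma$ be the contour $k=(d\vee1)+\beta|u|+iu$, $u\in\R$. Its square surrounds the spectrum of $2\mathcal L$, so
\begin{equation}\label{eq:contour}
p_1(x,y)=\frac1{\pi i}\int_\Gamma e^{k^2/2}g_k(x,y)\,k\,dk .
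\end{equation}
On $\Gamma$ we have $|e^{k^2/2-kd}|\le C\phi(d)e^{-cu^2}$ and $|k|\le C(Z+|u|)$. Also
\begin{equation}\label{eq:flat}
\frac1{2\pi i}\int_\Gamma e^{k^2/2-kd}dk=\phi(d),\qquad \frac1{2\pi i}\int_\Gamma ke^{k^2/2-kd}dk=d\,\phi(d).
\end{equation}
Inserting \eqref{eq:green}, we find
\[
m(y)p_1=\phi(d)\big(1+O(\theta Z^2e^{C\theta Z^2})\big),\qquad m(y)\partial_xp_1=\phi(d)\big(y-x+O^*(\theta^c)\big).
\]
Both claims follow once the lower bound on $p_1$ is known for $\sqrt\theta Z^2\ge1$.

In that case apply the Chapman--Kolmogorov equation with $n=\lceil\sqrt\theta Z^2\rceil$ equal steps. Keep only intermediate points within $n^{-1/2}$ of the straight line from $x$ to $y$. Each rescaled displacement is then at most $\theta^{-1/4}+2$, so each factor $mp_{1/n}$ is at least $\frac12\phi_{1/n}$. The remaining Gaussian integral is at least $c^n\phi(d)$, which gives the lower bound.
\end{proof}

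Next we differentiate the kernel along a family $(s_\rho,m_\rho)$, $\rho\in[0,1]$, of strings which are $\theta$-flat at scale $1$. We assume that the family is affine in $\rho$, with derivatives $\dot s,\dot m$, and that $\dot s/s_\rho$ and $\dot m/m_\rho$ are bounded. We also assume that there are a Lipschitz function $I$ and numbers $\eta_0\le\eta_1$ and $\eta_2$ such that, for $0\le y-x\le1$,
\begin{equation}\label{eq:pert}
\begin{gathered}
|I(x,y)|\le\eta_0,\qquad \Big|\int_x^yI\Big|\le\eta_2,\\
\Big|\frac1{s_\rho(x)}\int_x^y\dot s-I(x,y)\Big|+\Big|\frac1{m_\rho(x)}\int_x^y\dot m+I(x,y)\Big|\le\theta\eta_1 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:pert}
Under these assumptions, for $t\in[1/3,1]$ and $Z=1+|x-y|$, we have $\partial_\rho\log p_t(x,y)=A_t(x,y)+O^*(\theta^c\eta_1)$, where
\[
|A_t(x,y)|\le C\eta_0Z,\qquad \Big|A_t(x,y)+\frac{y-x}tI(x,y)\Big|\le C\eta_2Z^2 .
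\]
\end{prop}

\begin{proof}
Take $t=1$ and $x<y$. Multiplying $s$ and $1/m$ by a constant, we may assume that $s(x)=1$ at the given value of $\rho$. Put $D=s^{-1}\partial_z$ and $g^x=g_k(x,\cdot)$, and let $a(z)=\int_x^z\dot s$ and $b(z)=\int_x^z\dot m$. The resolvent identity and an integration by parts give
\begin{equation}\label{eq:gdot}
\begin{split}
\partial_\rho g_k(x,y)&=\int\big(Dg^x\,Dg^y\,\dot s-k^2g^xg^y\,\dot m\big)dz\\
&=a(y)Dg^x(y)+k^2\int(bs-am)\,D(g^xg^y)\,dz .
\end{split}
\end{equation}
Here we used that $(Dg^x)'=k^2mg^x$, apart from a jump of $Dg^x$ by $-1$ at $x$. Summing \eqref{eq:pert} over unit intervals, we get
\begin{equation}\label{eq:ab}
|a(z)-I(x,z)|+|b(z)+I(x,z)|\le C\theta\eta_1(1+|z-x|)^2e^{C\theta|z-x|}.
\end{equation}
In the second line of \eqref{eq:gdot}, replace $a$ and $-b$ by $I(x,\cdot)$, replace $s$ and $m$ by $1$, and replace $g_k$ by the kernel of the string $(1,1)$. The result is $B_ke^{-kd}/(2k)$, with
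\begin{align*}
B_k&=-kI(x,y)+2k^2\int_0^\infty e^{-2kw}I(x-w,y+w)\,dw\\
&=2k^2\int_0^\infty e^{-2kw}\big(I(x-w,x)+I(y,y+w)\big)\,dw .
\end{align*}
The integrand in \eqref{eq:gdot} decays like $e^{-c|k|\operatorname{dist}(z,[x,y])}$. Thus, by \eqref{eq:green} and \eqref{eq:ab}, the replacement costs at most $C\theta\eta_1(|k|Z)^Ce^{C\theta|k|Z}|e^{-kd}|$.

The second expression of $B_k$ shows that $|B_k|\le C\eta_0|k|$. Integrating by parts in the first one, we get $|B_k+kI(x,y)|\le C\eta_2|k|^2$. Set $A_1=(2\pi i\phi(d))^{-1}\int_\Gamma e^{k^2/2-kd}B_k\,dk$. The claims now follow from \eqref{eq:contour}, \eqref{eq:flat} and \eqref{eq:heat}.
\end{proof}

\subsection{Estimates for the discrete heat kernel}\label{sec:disc}

Fix $1\le H\le\la$ and set $\theta(r)=C_0Hr^{1/3}$. A string is \emph{admissible} if it is $\theta(r)$-flat at every scale $r\in[\sqrt\sh,1]$. We choose $C_0=C_0(\ep)$ so that $(s,m)$ is admissible whenever $\log s$ and $-\log m$ are within $\delta^{1/3}$ of a potential which is $H$-regular on $\R$. Let $t_0$ be the largest multiple of $\sh$ with $\theta(\sqrt{t_0})\le\theta_0$. It is of order $H^{-6}$. When we work on a time interval of length $\tau$, the symbol $O^*$ refers to $\theta=\theta(\sqrt\tau)$.

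A \emph{lattice potential} is one which is constant on each $[i\delta,(i+1)\delta)$. Given such a $V$, put $m=e^{-V}$. The walk $\hat X^V$ is updated at the multiples of $\sh$, and moves from $x\in\delta\Z$ to $x\pm\delta$ with probability $\sigma^2m(x\pm)/(m(x+)+m(x-))$. It is reversible with respect to $\mu(x)=\int_{x-\delta/2}^{x+\delta/2}m$. Let $P$ be its transition matrix and $q_n(x,y)=P^n(x,y)/\mu(y)$.

We denote by $V^\delta$ the lattice potential with $V^\delta(0)=0$ which jumps by $\sqrt\delta\,\xi_i$ at $i\delta$. By \eqref{eq:walk}, the walk in $V^\delta$ is $X^\delta$.

\begin{lem}\label{lem:disc}
Let $V$ be a lattice potential which is $H$-regular on $\R$, and fix $A\ge1$. Let $t=n\sh\le t_0$, and let $x,y\in\delta\Z$ be such that $Z=1+|x-y|/\sqrt t$ satisfies $Z^2\le A\la$. For $\delta$ small enough, depending on $A$,
\[
\frac{q_n(x,y)}{p_t(x,y)}=\begin{cases}1+O^*(n^{-1/2})&\text{if }n\ge\la^6,\\ \exp O(n^{-1/2}+Z^4/n)&\text{if }CA\la\le n\le3\la^6 .\end{cases}
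\]
\end{lem}

\begin{proof}
Between lattice points, $g=g_k(\cdot,y)$ solves $g''=k^2g$. Hence
\[
\pm g'(x\pm)=\frac k{\sinh k\delta}\big(g(x\pm\delta)-g(x)\cosh k\delta\big),\qquad x\in\delta\Z .
\]
The jump of $mg'$ at $x$ is $-\mathbf 1_{x=y}$. With $\zeta=\ep+\sigma^2\cosh k\delta$, it follows that
\[
\frac{(\zeta-P)^{-1}(x,y)}{\mu(y)}=\frac{2k\,g_k(x,y)}{\sigma^2\delta\sinh k\delta}.
\]
This is the usual correspondence for equilateral networks \cite{Be}. Rescale so that $t=1$, which turns the mesh into $1/(\sigma\sqrt n)$. The image under $\zeta$ of the part $|u|\le\pi\sigma\sqrt n$ of $\Gamma$ is a closed curve around the spectrum of $P$. Cauchy's formula gives
\[
q_n(x,y)=\frac1{\pi i}\int_{\Gamma,\ |u|\le\pi\sigma\sqrt n}\zeta^n\,g_k(x,y)\,k\,dk .
\]
Suppose $n\ge\la^6$. For $|u|\le n^{1/8}$ we have $\zeta^n=e^{k^2/2+O(|k|^4/n)}=e^{k^2/2}(1+O(n^{-1/2}))$. For larger $|u|$, both $|\zeta|^n$ and $|e^{k^2/2}|$ are at most $e^{CZ^2-cu^2}$ by \eqref{eq:beta}, while $|km(y)g_k|\le C$. Since $n^{1/4}\ge\la^{3/2}$, comparison with \eqref{eq:contour} proves the first case.

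Suppose $n\le3\la^6$. Each entry of $P$ is that of the lazy simple walk times $1+O(H\delta^{1/3})$. So the $n$-step probabilities of the two walks agree up to a factor $1+O(\delta^c)$. For the lazy simple walk $S$ on $\Z$, \cite[Theorem 2.3.11]{LL} states that
\[
\PP(S_n=j)=\phi_{\sigma^2n}(j)\exp O(1/n+j^4/n^3),\qquad |j|\le cn .
\]
Finally $\mu(y)=\delta m(y)(1+O(\delta^c))$, and $m(y)p_t=\phi_t(1+O(\delta^c))$ by \eqref{eq:heat}. This proves the second case.
\end{proof}

We also need a modulus of continuity. Enlarge $T$ to a multiple of $t_0$. For a path $X$, put $\ck^2=\sum_{i<T/t_0}\ck_i^2$, where
\[
\ck_i=1+\sup_{t,t'\in[it_0,(i+1)t_0]}\frac{|X_t-X_{t'}|}{\varpi(|t-t'|\vee\sh)},\qquad \varpi(\tau)=\sqrt{\tau\log(et_0/\tau)} .
\]

\begin{lem}\label{lem:mod}
Let $X$ be the diffusion of an admissible string, or the walk of Lemma \ref{lem:disc}. For $\tau\le t_0$,
\begin{equation}\label{eq:max}
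\PP_x\Big(\sup_{t\le\tau}|X_t-x|\ge d\Big)\le Ce^{-cd^2/\tau}.
\end{equation}
If $X_0=0$, then $\|X\|\le C_T\ck$ and
\begin{equation}\label{eq:K}
\E\big[e^{c\ck^2}\big]\le e^{C_TH^6},\qquad \PP(\|X\|\ge a)\le e^{C_TH^6-c_Ta^2}.
\end{equation}
The constants $c,C$ here do not depend on $\theta_0$.
\end{lem}

\begin{proof}
For real $k\ge\tau^{-1/2}$, Lemma \ref{lem:green} gives a positive solution $f_-$ with $(\log f_-)'\ge k/2$. It is an eigenfunction of $\mathcal L$ with eigenvalue $k^2/2$. On the lattice it is an eigenfunction of $P$ with eigenvalue $\zeta\in[1,e^{k^2\delta^2/2}]$. The maximal inequality for positive supermartingales bounds the probability of reaching $x+d$ by $\exp(Ck^2\tau-kd/2)$. Take $k=cd/\tau$, the claim being trivial when this is less than $\tau^{-1/2}$, and argue in the same way with $f_+$. This proves \eqref{eq:max}.

For each $\tau=2^j\sh\le t_0$, cover $[it_0,(i+1)t_0]$ by $O(t_0/\tau)$ intervals of length $\tau$. A union bound shows that $\ck_i>u$ has probability at most $Ce^{-cu^2}$, conditionally on the past at time $it_0$. Hence $\E[e^{c\ck^2}]\le C^{T/t_0}$. Lastly $\|X\|\le\sqrt{t_0}\sum_i\ck_i\le C_T\ck$.
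\end{proof}

\section{Comparison of path laws}\label{sec:transport}

The potentials in this section are deterministic. We keep the notation of Section \ref{sec:disc}.

\subsection{Trees and conditional quantiles}

A \emph{tree} is a recursive subdivision of $[0,T]$ along the grid $\sh\Z$. Its first cells are the intervals $[it_0,(i+1)t_0]$, whose right endpoints are the \emph{root nodes}. Every cell $[t_-,t_+]$ with at least two steps is split at a grid point $t$ of its closed middle third, which is the \emph{node} of that cell. We let $\Lambda_t$ be the tent function equal to $1$ at $t$ and supported by $[t_-,t_+]$. A \emph{branch} is a maximal decreasing sequence of cells. Lengths decrease geometrically along a branch, so it has at most $C\la$ cells.

Consider a node, and rescale its cell to have length $1$. Let $x,z,y$ be the positions of a path at $t_-,t,t_+$. Put
\[
\alpha=t_+-t,\qquad \bar z=\alpha x+(1-\alpha)y,\qquad Z(w)=1+|x-y|+|w-\bar z|,\qquad Z=Z(z).
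\]
For the diffusion of an admissible string, the law $\nu$ of $z$ given $x,y$ has density
\[
f(w)=\frac{p_{1-\alpha}(x,w)p_\alpha(w,y)m(w)}{p_1(x,y)} .
\]
At a root node, $x$ is the position at the preceding multiple of $t_0$. There we set $f(w)=p_1(x,w)m(w)$, $\alpha=1$ and $y=x$. Let $Q(x,y;U)$ be the quantile of $\nu$ of order $U$. Applying these maps with independent uniform variables, first at the root nodes and then down the tree, produces the diffusion at the grid times.

By \eqref{eq:heat} we have $f(w)=f_0(w)e^{O(\sqrt\theta Z(w)^2)}$. Here $f_0$ is the Gaussian density with mean $\bar z$ and variance $\alpha(1-\alpha)$, or variance $1$ at a root node. Let $J$ be either half-line with endpoint $z$, and let $J_z$ be the one pointing away from $\bar z$. Gaussian integration gives
\begin{equation}\label{eq:tail}
\nu(J_z)=O^*\Big(\frac{f(z)}{1+|z-\bar z|}\Big),\qquad \nu\big(Z(w)>Z+u\,\big|\,J\big)=O^*(e^{-u^2/4}),\quad u\ge0 .
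\end{equation}

\begin{lem}\label{lem:node}
The following estimates hold at $z=Q(x,y;U)$, in rescaled units.

\noindent\textnormal{(i)} $Z$ is comparable to $1+|x-y|+|\log(U\wedge(1-U))|^{1/2}$.

\noindent\textnormal{(ii)} $\partial_xQ=\alpha+O^*(\theta^c)$ and $\partial_yQ=1-\alpha+O^*(\theta^c)$.

\noindent\textnormal{(iii)} In the setting of Proposition \ref{prop:pert}, $\partial_\rho Q=u+O^*(\theta^c\eta_1)$ with $|u|\le C\eta_0Z$. If the node is not a root, then also
\[
u=I(z)+\alpha I(x)+(1-\alpha)I(y)+O(\eta_2Z^2).
\]
\end{lem}

\begin{proof}
Both half-lines have mass at least $e^{-CZ^2}$. Together with \eqref{eq:tail}, this gives (i).

The map $Q$ is locally Lipschitz in $(x,y,\rho)$. It is differentiable when $x,y,z$ avoid the discontinuities of the coefficients. Define
\[
\cs F=-\frac1{f(z)}\int_{-\infty}^z\big(F-\nu(F)\big)\,d\nu ,
\]
and define $\cs_0$ in the same way from $f_0$. The derivative of $Q$ with respect to any parameter is $\cs(\partial\log f)$, and terms independent of $w$ may be dropped from $\partial\log f$. Up to a sign, the integral may be taken over $J_z$. Thus, by \eqref{eq:tail}, $F=O^*(a)$ implies $\cs F=O^*(a)$. Similarly, if $|F|\le aZ(\cdot)^j$ with $j\le2$, then $|\cs_0F|\le CaZ^j$ and $\cs F=\cs_0F+O^*(\theta^ca)$. The operator $\cs_0$ maps the function $w$ to the variance of $f_0$. So (ii) follows from \eqref{eq:heat}.

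For (iii), consider first the term $\dot m/m$ in $\partial_\rho\log f$. Integrate $\int(f/m)\dot m$ by parts. By \eqref{eq:heat}, the logarithmic derivative of $f/m$ is $(\log f_0)'+O^*(\theta^c)$. Using \eqref{eq:ab} we get $\cs(\dot m/m)=\cs_0(-I')+O^*(\theta^c\eta_1)$. Proposition \ref{prop:pert} now gives the expansion, with
\[
u=\cs_0\big(A_{1-\alpha}(x,\cdot)+A_\alpha(\cdot,y)-I'\big),
\]
or $u=\cs_0(A_1(x,\cdot)-I')$ at a root. An integration by parts shows that $\cs_0(I')=O(\eta_0)$. Therefore $|u|\le C\eta_0Z$.

At a node which is not a root, the argument of $\cs_0$ equals
\[
I(x)\frac{w-x}{1-\alpha}+I(y)\frac{w-y}\alpha-\frac{(If_0)'}{f_0}(w)+2\frac{If_0'}{f_0}(w)+O(\eta_2Z(w)^2).
\]
The first three terms contribute $\alpha I(x)+(1-\alpha)I(y)+I(z)$. The fourth contributes $O(\eta_2Z^2)$, after an integration by parts against a primitive of $I$.
\end{proof}

At the node of a cell of length $\tau$ we have
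\begin{equation}\label{eq:ZK}
Z^2\le C\ck^2\log(et_0/\tau),\qquad \theta\le\theta_0(\tau/t_0)^{1/6}.
\end{equation}
The sum of $Z^2$ over the root nodes is at most $C\ck^2$. Hence, summing over all root nodes and along one branch,
\begin{equation}\label{eq:prod}
\sum\theta^cZ^2\le C\theta_0^c\,\ck^2 .
\end{equation}
We write $\Xi$ for any quantity of the form $C\ck^C\exp(C\theta_0^c\ck^2)$. Only finitely many of them will occur. By \eqref{eq:K}, they all satisfy $\E[\Xi^4]\le e^{C_TH^6}$ once $\theta_0$ is small enough.

\subsection{Comparing the walk and the diffusion}

\begin{prop}\label{prop:walk}
Let $V$ be a lattice potential which is $H$-regular on $\R$, with $1\le H\le\la$. There is a coupling of $\hat X=\hat X^V$ and $X=X^V$, both started from $0$, such that
\[
\|\hat X-X\|\le C\delta\la+\delta\la^{1/2}\,\Upsilon,\qquad\text{where}\quad \E[\Upsilon^2]\le e^{C_TH^6}.
\]
\end{prop}

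\begin{proof}
Fix any tree.

\step{Step 1: The coupling.} Let $J_0\supset\dots\supset J_p$ be a branch. The intervals $J_i\setminus J_{i+1}$, $i<p$, and $J_p$ are disjoint. Let $N_0,\dots,N_p$ be the increments of either process over them, divided by the square roots of their lengths. Since lengths decrease geometrically, the sum of $Z^2$ along the branch, including its root node, is at most $C\sum_i(1+N_i^2)$. By \eqref{eq:max} and the Markov property, $\E\exp(c\sum N_i^2)\le C^{p+1}$. There are at most $\delta^{-3}$ branches. So there is $A_1=A_1(\ep)$ such that, with probability at least $1-\delta^{10}$,
\begin{equation}\label{eq:branch}
\sum Z^2\le A_1\la\quad\text{along every branch, for both processes.}
\end{equation}

We shall choose $A$ large in terms of $A_1$, and then $A_2$ large and $\theta_0$ small in terms of $A$. Generate both processes by conditional quantiles, with the same uniform variables, at the root nodes and at the nodes of all cells with at least $A_2\la$ steps. Complete each path according to its conditional law.

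\step{Step 2: The error at one node.} Take one of these nodes. Let $n$ be the number of steps in its cell, let $x,z,y$ be the rescaled positions of the walk, and assume $Z^2\le A_1\la$. We claim that
\begin{equation}\label{eq:onenode}
|Q(x,y;U)-z|=O^*(Z^2/\sqrt n).
\end{equation}
Let $[w]$ be the lattice point nearest to $w$. Define $\hat f$ by replacing, in the numerator of $f$, each kernel $p$ at $w$ by the corresponding kernel $q$ at $[w]$. By the definition of $\mu$ we have $z=[w_0]$, where $w_0$ is the $U$-quantile of the law with density proportional to $\hat f$.

On the set $S=\{w;\,Z(w)^2\le A\la\}$, Lemma \ref{lem:disc} and \eqref{eq:heat} give
\[
\frac{\hat f(w)}{f(w)}=\begin{cases}1+O^*(Z(w)/\sqrt n)&\text{if }n\ge3\la^6,\\ \exp O\big(Z(w)/\sqrt n+Z(w)^4/n\big)&\text{otherwise.}\end{cases}
\]
The exponential factor in $O^*$ is bounded on $S$ if $n\le1/\delta$. If $n>1/\delta$, it is at most $n^{1/10}$ by the choice of $\theta_0$. In both cases $O^*(Z/\sqrt n)$ is small.

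By \eqref{eq:max} and \eqref{eq:heat}, the masses of $f$ and $\hat f$ outside $S$ are at most $C\delta^{-1}e^{CA_1\la-cA\la}$. Each half-line $J$ with endpoint $w_0$ has $\nu(J)\ge e^{-CA_1\la}$. For $A$ large we may therefore disregard the complement of $S$, and \eqref{eq:tail} yields
\begin{equation}\label{eq:ratio}
\log\frac{\int_J\hat f}{\int_Jf}=O^*\Big(\frac Z{\sqrt n}+\frac{Z^4}n\Big).
\end{equation}
This is immediate for $n\ge3\la^6$. Otherwise put $u=(Z(w)-Z)_+$ and note that $u^4/n\le u^2A/A_2$ on $S$. Hence the mean of $\mathbf 1_S\exp(\pm C(u/\sqrt n+u^4/n))$ under $\nu(\cdot|J)$ is $1+O(n^{-1/2})$, which gives \eqref{eq:ratio}.

The function $G(w)=\log(\nu(-\infty,w]/\nu[w,\infty))$ satisfies $G'(w)\ge(1+|w-\bar z|)/O^*(1)$ by \eqref{eq:tail}. Moreover $|G(Q)-G(w_0)|$ is bounded as in \eqref{eq:ratio}. So $D=|Q-w_0|\wedge Z$ satisfies $D+D^2=O^*(Z/\sqrt n+Z^4/n)$. It follows that $D=O^*(Z^2/\sqrt n)$, which is less than $Z$. Since $|w_0-z|\le C/\sqrt n$, this proves \eqref{eq:onenode}.

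\step{Step 3: Propagation of the errors.} In this step $Z$ and $\ck$ stand for the sums of the corresponding quantities for the two paths. Assume \eqref{eq:branch} and put $e_t=|\hat X_t-X_t|$. Integrate Lemma \ref{lem:node} (ii) along the segment which joins the endpoint values $(x,y)$ of the two paths. By Lemma \ref{lem:node} (i), the values of $Z$ on this segment are at most $CZ$. With \eqref{eq:onenode} we obtain, in the original units,
\[
e_t\le e^{C\theta^cZ^2}\big(e_{t_-}\vee e_{t_+}+C\delta Z^2\big).
\]
At a root node the maximum is replaced by the preceding error.

By \eqref{eq:ZK} and \eqref{eq:prod}, the errors created at the root nodes and in the cells with $\log(t_0/\tau)\le\la^{1/4}$ contribute at most $\delta\la^{1/2}\Xi$. Along the rest of a branch we have $\theta^c\le e^{-c\la^{1/4}}$. By \eqref{eq:branch} the product of the exponential factors there is at most $2$, and the errors created there contribute at most $C\delta\la$.

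In a cell with fewer than $A_2\la$ steps the walk moves by at most $A_2\delta\la$. By \eqref{eq:max}, the diffusion moves by at most $C\delta\la$ in all these cells, with probability at least $1-\delta^{10}$. On the exceptional event, of probability at most $2\delta^{10}$, we use $\|\hat X-X\|\le C_T\ck$. The Cauchy--Schwarz inequality and \eqref{eq:K} conclude the proof.
\end{proof}

\subsection{Comparing two diffusions}

We set $\eta=\delta\la^{0.35}$. We let $\ell$ be the number in $[\sqrt\delta\la^{1/3},2\sqrt\delta\la^{1/3})$ for which $\ell/\delta$ is a power of $2$.

\begin{defn}\label{def:close}
Two potentials $V_0,V_1$ are \emph{$\delta$-close} on an interval if the following holds there, after a constant has been added to one of them. First, $|V_1-V_0|\le\delta^{0.4}$. Second, there is a Lipschitz function $I$ such that, whenever $r=y-x\in[0,1]$,
\begin{gather}
|I(x)|\le\eta,\qquad |I(x,y)|\le\eta\,(r/\ell)^{3/4},\qquad \Big|\int_x^yI\Big|\le\eta\ell,\label{eq:close1}\\
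\Big|e^{\mp V_1(x)}\int_x^y\big(e^{\pm V_1}-e^{\pm V_0}\big)\mp I(x,y)\Big|\le\delta\la^{0.9}(r\vee\delta)^{1/3}.\label{eq:close2}
\end{gather}
\end{defn}

\begin{prop}\label{prop:stab}
Let $V_0,V_1$ be $H$-regular and $\delta$-close on $[-a-1,a+1]$, where $a\ge1$ and $1\le H\le\la$. Let $F$ be a $1$-Lipschitz functional which vanishes outside $\{a'\le\|\gamma\|\le a\}$, for some $a'\ge0$. Then
\[
\big|\E[F(X^{V_1})]-\E[F(X^{V_0})]\big|\le e^{C_TH^6-c_Ta'^2}\,\delta\la^{0.9}.
\]
\end{prop}

\begin{proof}
\textit{Step 1: Interpolation.} By \eqref{eq:close1} there are points $a_\pm$ with $a\le\pm a_\pm\le a+1$ and $|I(a_\pm)|\le\eta\ell$. Beyond $a_\pm$, replace both potentials by $V_1(a_\pm)$, and replace $I$ by $I(a_\pm)$. The expectations of $F$ are unchanged, and \eqref{eq:close1}--\eqref{eq:close2} now hold on $\R$ up to a factor $2$. The strings
\[
s_\rho=(1-\rho)e^{V_0}+\rho e^{V_1},\qquad m_\rho=(1-\rho)e^{-V_0}+\rho e^{-V_1}
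\]
are admissible. When space is divided by $r\in[\sqrt\sh,\sqrt{t_0}]$, they satisfy \eqref{eq:pert} with the function $I(r\,\cdot)/r$ and with
\[
r\eta_0=C\eta\min\{1,(r/\ell)^{3/4}\},\qquad r\eta_1=C\delta\la^{0.9},\qquad r\eta_2=C\eta\ell/r .
\]

Fix a tree. Generate the diffusions $X^\rho$ of all these strings at the grid times from the same uniform variables, and put $v=\partial_\rho X^\rho$. Let $\bar F$ be the function of the grid values obtained by applying $F$ to their linear interpolation. It is Lipschitz, with $\|\nabla\bar F\|_{\ell^1}\le1$. The grid values have a joint density, so the chain rule applies almost surely for almost every $\rho$. Hence
\begin{equation}\label{eq:moser}
\E[\bar F(X^1)]-\E[\bar F(X^0)]=\int_0^1\E\big[\nabla\bar F(X^\rho)\cdot v\big]\,d\rho .
\end{equation}
The integrability of $v$ is shown in Step 2. The uniform variables can be recovered from $X^\rho$. Thus $v$ is a function of $\rho$, of the path $X^\rho$ and of the tree, while the law of $X^\rho$ does not depend on the tree. We may therefore replace $v$ in \eqref{eq:moser} by any average over trees, taken with the path fixed. From now on we fix $\rho$ and write $X=X^\rho$.

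\step{Step 2: The velocity for one tree.} At a node $t$ whose cell has length $\tau=r^2$, Lemma \ref{lem:node} gives
\begin{equation}\label{eq:rec}
v_t=\alpha v_{t_-}+(1-\alpha)v_{t_+}+u_t+O^*(\theta^c)\big(|v_{t_-}|+|v_{t_+}|+\delta\la^{0.9}\big),
\end{equation}
where $|u_t|\le CZ\eta\min\{1,(r/\ell)^{3/4}\}$. The terms with $v_{t_+}$ are absent at a root node. By \eqref{eq:ZK} and \eqref{eq:prod}, induction shows that $|v_t|\le\Xi\,\delta\la^{0.9}\log^2(et_0/\tau)$.

Insert this bound in the last term of \eqref{eq:rec}. Because of the factor $\theta^c$, these terms sum to $O(\Xi\delta\la^{0.9})$ along a branch. Expanding $v$ in tent functions, we get, uniformly in time,
\[
v=\sum_{t\text{ not a root}}u_t\Lambda_t+O(\Xi\,\delta\la^{0.9}).
\]
Call a cell \emph{large} if $r\ge\ell\la^3$. Always $Z\le C\ck\sqrt\la$. So the cells of a branch which are not large contribute at most $C\ck\eta\sqrt\la\log\la\le\Xi\delta\la^{0.9}$. For a large cell, Lemma \ref{lem:node} (iii) reads
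\[
u_t=2I(X_t)-\big[I(X_t)-\alpha I(X_{t_-})-(1-\alpha)I(X_{t_+})\big]+O(\ck^2\la\eta\ell/r).
\]
The error terms sum to $O(\ck^2\eta)$ along a branch. The brackets, multiplied by $\Lambda_t$ and summed over the large cells, give the difference of two linear interpolations of $I(X)$. This is at most $2\eta$ in absolute value. Therefore
\begin{equation}\label{eq:v}
v=2\sum_{\text{large cells}}I(X_t)\Lambda_t+O(\Xi\,\delta\la^{0.9}),
\end{equation}
where $\Xi$ does not depend on the tree. A termwise bound on this sum would give $\eta\la$, which is too large.

\step{Step 3: Time averages of $I(X)$.} Let $\tau_1$ be a grid time nearest to $\ell^2\la^2$. By \eqref{eq:heat}, \eqref{eq:close1} and an integration by parts,
\[
\sup_x|\E_x[I(X_{\tau_1})]|\le C\eta\ell/\sqrt{\tau_1}+C\theta(\sqrt{\tau_1})^c\eta\le C\eta/\la .
\]
Split the grid into residue classes modulo $\tau_1$, and apply Azuma's inequality in each class. Outside a negligible event, all time intervals $J$ satisfy
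\[
\Big|\sh\sum_{t\in J\cap\sh\Z}I(X_t)\Big|\le C\eta\Big(\frac{|J|}\la+\la\sqrt{\tau_1(|J|+\tau_1)}\Big).
\]
If $J$ lies in a large cell of length $\tau$, the right hand side is at most $C\eta\tau/\la$.

\step{Step 4: Averaging over trees.} Choose the tree at random, splitting each cell at a uniform grid point of its middle third. Fix a time $t'$ and a large cell containing it. As a function of the splitting point $t$, the weight $\Lambda_t(t')$ has total variation at most $2$. By Step 3 and Abel summation, the mean of $I(X_t)\Lambda_t(t')$ over $t$ is $O(\eta/\la)$. There are at most $C\la$ generations. So the mean of the sum in \eqref{eq:v} is $O(\eta)$, outside a negligible event on which it is $O(\eta\la)$. The averaged velocity $\bar v$ thus satisfies
\[
\E\big[\|\bar v\|^2\big]^{1/2}\le e^{C_TH^6}\delta\la^{0.9}.
\]

We also have $|F(X)-\bar F(X)|\le C\ck\delta\sqrt\la$. Both this difference and $\nabla\bar F(X)$ vanish when $\|X\|<a'$. The result follows from \eqref{eq:moser}, the Cauchy--Schwarz inequality and \eqref{eq:K}.
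\end{proof}

\section{Strong approximation of the environment}\label{sec:env}

Constants in this section may depend on the law of $\xi_0$. In order to treat all values of $\delta$ at once, we go from $W$ to $V^\delta$ through a L\'evy process with nearly the same skewness as $V^\delta$. For $\gamma\ne0$, let $Y^\gamma$ be the two-sided L\'evy process with
\[
\log\bE\big[e^{uY^\gamma(1)/\sigma_1}\big]=\frac{u^2}4+\frac{e^{2\gamma u}-1-2\gamma u}{8\gamma^2}.
\]
It is the sum of a Brownian motion and a multiple of an independent compensated Poisson process. We let $Y^0$ have the law of $W$. An increment of $Y^\gamma$ over a length $\delta$ has variance $\sigma_1^2\delta$ and skewness $\gamma/\sqrt\delta$.

We consider two cases for the laws of $V_0$ and $V_1$, each with its own parameters $\se$ and $L$:
\begin{align*}
&\text{(A)}\quad V_0=Y^\gamma\text{ with }|\gamma/\sqrt\delta-\kappa|\le\la^{-4},\quad V_1=V^\delta, &&\se=\la^{-1}, &&L=\la^2;\\
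&\text{(B)}\quad V_0=W,\quad V_1=Y^{\kappa\sqrt\delta}, &&\se=\la^{0.01}, &&L=\la^{0.02}.
\end{align*}
In both cases $\se\sqrt L\le\la^{0.02}$. We put $R=\la^{0.6}$.

\begin{prop}\label{prop:env}
Let $V_0$ be given, together with an independent uniform variable $U$ on $(0,1)$. Using further independent randomness, one can construct $V_1$ with the prescribed law, and an event $B$, such that the following holds outside $B$. If $U\ge\la^{-0.01}$ and $V_0$ is $(\log\la)^{2/3}$-regular on $[-R,R]$, then $V_0$ and $V_1$ are $\delta$-close on $[-R,R]$.

For every $A$, we have $\bP(B)=O(\delta^A)$ in case \textnormal{(A)} and $\bP(B)=O(\la^{-A})$ in case \textnormal{(B)}.
\end{prop}

\subsection{Coupling on one block}

\begin{lem}\label{lem:block}
There are processes $\sv,\sbb$ on $[0,\ell]$, started from $0$, whose suprema have exponential moments bounded uniformly in $\delta$, with the following properties. Put $\sd=\sv-\sbb$.

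\noindent\textnormal{(i)} The process $\sv$ has the law of $V_1$. In case \textnormal{(A)}, $\sbb$ has the law of $V_0$. In case \textnormal{(B)}, the law of $\sbb$ is equivalent to that of $V_0$, with $\chi^2$-divergence $O(\la^{-A}\delta/\ell)$ for every $A$.

\noindent\textnormal{(ii)} Outside a negligible event, $\sv$ is $\la^{0.51}\ell^{1/6}$-regular and, for all $x,y\in[0,\ell]$,
\[
|\sd(x)|\le\delta^{0.44},\qquad|\sd(\ell)|\le\se\sqrt\delta,\qquad \Big|\int_x^y\sd\Big|\le\se\sqrt\delta\,\ell^{1/4}|y-x|^{3/4}.
\]
\textnormal{(iii)} Uniformly in $x\in[0,\ell]$ we have $\bE[e^{\pm\sbb(x)}]=1+O(\ell)$ and
\[
\bE\big[e^{\pm\sv(x)}-e^{\pm\sbb(x)}\mp\sd(x)\big]=O(\eta),\qquad \bE\Big[(e^{\pm\sv(\ell)}-1)\int_0^\ell\sd\Big]=O(\ell\eta).
\]
\end{lem}

\begin{proof}
For $r\ge\delta$, Bernstein's inequality shows that either potential oscillates by more than $u$ on an interval of length $r$ with probability at most $C\exp(-cu^2/(r+u\sqrt\delta))$. This gives the exponential moments and the regularity claimed for $\sv$.

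\step{Step 1: Expansions of the quantiles.} Let $\kappa_j$ be the skewness of an increment of $V_j$ over one lattice step. Let $f_n$ be the density of its standardized increment over $n$ steps. For $n\ge\delta^{-1/10}$ we have $f_n\le C$ and
\begin{equation}\label{eq:llt}
f_n(z)=\phi(z)\exp\Big(\frac{\kappa_j(z^3-3z)}{6\sqrt n}+O(\la^C/n)\Big),\qquad|z|\le2\la^2 .
\end{equation}
Indeed, let $K$ be the cumulant generating function of a standardized step, and solve $K'(u)=z/\sqrt n$. The saddlepoint formula \cite{Da} reads
\[
f_n(z)=e^{n(K(u)-uK'(u))}(2\pi K''(u))^{-1/2}(1+O(1/n)).
\]
It is the Edgeworth expansion \cite[XVI.2]{Fe} of the tilted density at its mean. It holds uniformly here, since the tilted steps have uniformly bounded moments and densities bounded in $L^p$. A Taylor expansion of $K$ gives \eqref{eq:llt}.

For an interval $[x,y]$ of $n\ge2\delta^{-1/10}$ steps, with midpoint $w\in\delta\Z$, put
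\[
z=\frac{V_j(y)-V_j(x)}{\sigma_1\sqrt{n\delta}},\qquad \zeta=\frac{2V_j(w)-V_j(x)-V_j(y)}{\sigma_1\sqrt{n\delta}} .
\]
Given $z$, the variable $\zeta$ is symmetric, with density proportional to $f_{n/2}(\frac{z+\zeta}{\sqrt2})f_{n/2}(\frac{z-\zeta}{\sqrt2})$. For $|z|\le\la$ and $|\zeta|\le\la^2$, this is proportional to
\[
\exp\Big(-\frac{\zeta^2}2\Big(1-\frac{\kappa_jz}{\sqrt n}\Big)+O(\la^C/n)\Big).
\]
The conditional mass of $\{|\zeta|>\la^2\}$ is $O(e^{-c\la^4})$ by Bernstein's inequality. Let $\Phi$ be the standard normal distribution function, and let $|G|\le\la$. Comparing tails, we find that the quantiles of order $\Phi(G)$ of $z$, and of $\zeta$ given $z$, are respectively
\begin{equation}\label{eq:CF}
G+\frac{\kappa_j(G^2-1)}{6\sqrt n}+O(\la^C/n)\qquad\text{and}\qquad G+\frac{\kappa_jzG}{2\sqrt n}+O(\la^C/n).
\end{equation}

\step{Step 2: The dyadic coupling.} Halve $[0,\ell]$ repeatedly, down to intervals of length $l_0\in[\delta^{0.9},2\delta^{0.9})$. Take independent standard normal variables: $G_0$ for the endpoint $\ell$, and $G_J$ for each interval $J$ that is halved. Generate both potentials at the dyadic points from these variables by the above quantile transforms. Fill in the last intervals with conditionally independent bridges. We get processes $\sv$ and $\sbb^0$ with the laws of $V_1$ and $V_0$. Put $\sd^0=\sv-\sbb^0$, and let $z_J$ be the standardized increment of $\sbb^0$ over $J$.

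Outside a negligible event, all the $G$'s and all standardized dyadic increments are bounded by $\la$. By induction, \eqref{eq:CF} then shows that $|\sd^0|\le C\sqrt\delta\la^3$ at the dyadic points. So the two values of $z$ on an interval of $n$ steps differ by $O(\la^3/\sqrt n)$. The coefficient in $\sd^0$ of the symmetric tent function $\Lambda_J$ on $J$ is therefore
\[
\tfrac14\sigma_1\sqrt\delta\,(\kappa_1-\kappa_0)z_JG_J+O(\delta^{0.55}\la^C).
\]

Call $J$ an \emph{upper} interval if $|J|\ge\ell\la^{-20}$. The endpoint and the upper intervals contribute $\mathcal D+O(\delta^{0.54})$ to $\sd^0$, where
\[
\mathcal D(x)=\sigma_1\sqrt\delta\,(\kappa_1-\kappa_0)\Big(\frac{G_0^2-1}6\,\frac x\ell+\frac14\sum_{J\text{ upper}}z_JG_J\Lambda_J(x)\Big).
\]
We bound the integrals of the other contributions over an interval of length $r$.

The coefficients of one level $|J|=l$ are independent and symmetric, given the coarser levels. They are $O(\sqrt\delta\la^2)$. Apply Hoeffding's inequality to their signs. Outside a negligible event, this level contributes at most
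\[
C\sqrt\delta\la^3\min\{r,\sqrt{rl}\}\le C\sqrt\delta\la^3l^{1/4}r^{3/4}.
\]
The sum over $l<\ell\la^{-20}$ is $O(\la^{-2}\sqrt\delta\,\ell^{1/4}r^{3/4})$.

The final bridges differ from straight lines by at most $C\la\sqrt{l_0}$, outside a negligible event. Their integrals over the last intervals are conditionally independent, with $L^q$ norms $O(l_0^{3/2})$ for every $q$. By exchangeability of the increments, the conditional mean of such an integral is at most $\delta$ times the increment over the interval. Burkholder's and Markov's inequalities bound the contribution of the bridges, outside a negligible event, by
\[
\delta^{-0.01}\min\{r\sqrt{l_0},\,l_0\sqrt r\}+Cr\la\delta/\sqrt{l_0}\le\delta^{0.65}r^{3/4}.
\]
This is much smaller than $\la^{-2}\sqrt\delta\,\ell^{1/4}r^{3/4}$, because $\sqrt\delta\,\ell^{1/4}\ge\delta^{5/8}$.

There are $O(\log\la)$ upper levels. In case (A) we thus have $|\mathcal D|\le C\sqrt\delta\la^{-2}\log\la$, and (i) and (ii) hold with $\sbb=\sbb^0$.

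\step{Step 3: Removing the large errors in case \textnormal{(B)}.} Now $\sbb^0$ is a Brownian motion, and the $G$'s are its first L\'evy--Ciesielski coefficients. Let $\mathbf G$ be the vector formed by $G_0$ and the upper $G_J$. Its dimension is $O(\la^{20})$. Each upper $z_J$ is a linear form in $\mathbf G$, with $|z_J|\le C|\mathbf G|_\infty$. Hence $\mathcal D$ is an even polynomial in $\mathbf G$.

Take a smooth even function $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. With products over the coordinates of $\mathbf G$, define
\[
\chi_1=\prod\chi(G/\la^{0.004}),\qquad \chi_2=\prod\chi(G/\la),\qquad \psi=(1-\chi_1)\chi_2\,\mathcal D,\qquad \sbb=\sbb^0+\psi .
\]
On the event of Step 2, this replaces $\mathcal D$ by $\chi_1\mathcal D=O(\sqrt\delta\la^{0.008}\log\la)$. So (ii) holds.

In terms of coefficients, $\mathbf G$ is replaced by $\mathbf G+\sqrt{\delta/\ell}\,\Theta(\mathbf G)$, and all other coefficients are unchanged. The map $\Theta$ is supported in $\{|\mathbf G|_\infty\le2\la\}$, vanishes on the cube $\{|\mathbf G|_\infty\le\la^{0.004}\}$, and has $C^1$ norm at most $\la^C$. The substitution is therefore a diffeomorphism. The density of the image measure with respect to the Gaussian law is $1+O(\la^C\sqrt{\delta/\ell})$, and it equals $1$ on the cube. The complement of the cube has probability $O(\la^{-A})$ for every $A$. This proves (i), and also shows that $\sup|\psi|$ has $L^4$ norm at most $\sqrt\delta$.

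\step{Step 4: Proof of \textnormal{(iii)}.} Consider $\sbb^0$ first. For both potentials,
\[
\log\bE[e^{\pm V_j(x)}]=\sigma_1^2x/2+O(x\sqrt\delta+\delta).
\]
Since $\ell\sqrt\delta\le\eta$ and $\bE[\sd^0]=0$, the first two estimates follow. Given $G_0$, each of $\sv$ and $\sbb^0$ is a bridge with exchangeable increments. Therefore
\[
\bE\Big[\sv(\ell)\int_0^\ell\sd^0\Big]=\frac\ell2\,\bE[\sv(\ell)\sd^0(\ell)]+O(\ell\delta)=\frac\ell4\,\bE[\sd^0(\ell)^2]+O(\ell\delta)=O(\ell\delta).
\]
Here we used the equality of the two variances, and then \eqref{eq:CF}.

In case (B), $\psi$ is an even functional of $\sbb^0$, so $\bE[\sbb^0(x)\psi(y)]=0$. By Taylor's formula, adding $\psi$ changes $\bE[e^{\pm\sbb^0(x)}\mp\sbb^0(x)]$ by $O(\ell\sqrt\delta+\delta)$. It changes $\bE[e^{\pm\sbb^0(x)}]$ by $O(\sqrt\delta)$. Moreover $\bE[\sv(\ell)\int\psi]=\bE[\sd^0(\ell)\int\psi]=O(\ell\delta)$.

In both cases, (ii) gives $\bE|(e^{\pm\sv(\ell)}-1\mp\sv(\ell))\int\sd|=O(\ell\eta)$. This completes the proof.
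\end{proof}

\subsection{Proof of Proposition \ref{prop:env}}

Cover $[-R,R]$ by blocks $[x_i,x_{i+1}]$, with $x_i=i\ell$. Under a probability $\bP_0$, let $(\sv_i,\sbb_i)$ be independent copies of the pair in Lemma \ref{lem:block}. A block is \emph{good} if it satisfies the bounds in (ii). Integrals without limits are over $[0,\ell]$.

\step{Step 1: The correction.} Put $\sg_i=0$ if $i$ is the first block or if block $i-1$ is not good. Otherwise let $\sg_i$ be the polynomial of degree at most $3$ such that
\[
\sg_i(0)=\sd_{i-1}(\ell),\quad \sg_i(\ell)=0,\quad \int\sg_i=-\int\sd_{i-1},\quad \int(\ell-z)\sg_i\,dz=-\int(2\ell-z)\sd_{i-1}\,dz .
\]
It exists and is unique, since a cubic which vanishes at $0$ and $\ell$ and is orthogonal to affine functions is zero. By scaling,
\begin{equation}\label{eq:g}
|\sg_i|+\ell|\sg_i'|\le C\se\sqrt\delta .
\end{equation}

On block $i$, give $V_1$ the increments $\sv_i$, and give $V_0$ the increments $\sbb_i-\sg_i+\sg_i(0)$. Let the two agree at the left end of the first block. Let $I$ be the primitive of $V_1-V_0$ which vanishes there.

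Suppose that all blocks are good. By induction, $V_1-V_0$ equals $\sd_i+\sg_i$ on block $i$. At $x_{i+1}$, the function $I$ equals $\int\sd_i$ and its primitive equals $\int(\ell-z)\sd_i\,dz$. So the errors do not accumulate. We have $|V_1-V_0|\le2\delta^{0.44}$, and \eqref{eq:close1} holds with $\eta$ replaced by $C\eta'$, where
\[
\eta'=\se\sqrt\delta\,\ell=o(\eta).
\]

\step{Step 2: The nonlinear terms.} We check \eqref{eq:close2} with the upper sign; the other sign is symmetric. Consider the additive function of intervals
\[
\cR(x,y)=\int_x^y(e^{V_1}-e^{V_0})-e^{V_1(y)}I(y)+e^{V_1(x)}I(x).
\]
Suppose that $r=y-x\le\ell$ and that $V_1$ is $M$-regular on $[x,y]$, with $\ell^{1/6}\le M\le\la$. Setting $\varphi=e^{V_1-V_1(x)}-1$, we have
\[
e^{-V_1(x)}\cR(x,y)=\int_x^y\varphi\,dI-\varphi(y)I(y)+O(r\delta^{0.88}).
\]
The function $\varphi$ is within $CM\delta^{1/3}$ of a function which vanishes at $x$ and is $\frac13$-H\"older with constant $CM$. This replacement costs $O(rM\delta^{0.77})$. Since $\frac13+\frac34>1$, Young's inequality \cite{Yo} bounds the new integral by $CM\eta'r^{1/3}$. The two error terms are smaller, because $r\le\ell$. Hence
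\begin{equation}\label{eq:young}
|\cR(x,y)|\le Ce^{V_1(x)}M\eta'(r\vee\delta)^{1/3}.
\end{equation}

For a whole block, $e^{-V_1(x_i)}\cR(x_i,x_{i+1})$ equals
\[
\cR_i=\int(e^{\sv_i}-e^{\sbb_i}-\sd_i)+\int\big(e^{\sbb_i}(1-e^{-\sg_i})-\sg_i\big)-(e^{\sv_i(\ell)}-1)\int\sd_i .
\]
Define $\cR_i$ by this formula whenever block $i$ is good, and by $0$ otherwise. The computation leading to \eqref{eq:young}, with $M=\la^{0.51}\ell^{1/6}$, gives $|\cR_i|\le C\la^{0.51}\eta'\sqrt\ell$. The function $\sg_i$ is determined by the earlier blocks. So Lemma \ref{lem:block} (iii) and \eqref{eq:g} show that the conditional mean of $\cR_i$ given these blocks is $O(\ell\eta)$.

Consider a dyadic group of consecutive blocks, starting at $x_j$ and of total length $r\le1$. By Azuma's inequality,
\[
\Big|\sum_i\min\{e^{V_1(x_i)-V_1(x_j)},\la^{0.001}\}\,\cR_i\Big|\le C\la^{0.001}\Big(r\eta+\la^{0.51}\eta'\sqrt{r(L+\log(1/r))}\Big),
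\]
except with probability $2r^2e^{-2L}$. Summing over all dyadic groups, the exceptional probability is at most $e^{-L}$. Since $\eta'\sqrt L\le2\delta\la^{1/3+0.02}$, the right hand side is at most $\delta\la^{0.87}r^{1/3}$.

Now suppose in addition that $V_0$ is $(\log\la)^{2/3}$-regular on $[-R,R]$. Then $V_1$ is $2(\log\la)^{2/3}$-regular there, and the truncation of the weights is inactive. An interval $[x,y]\subset[-R,R]$ of length $r\le1$ is a union of at most two partial blocks and at most two dyadic groups of each size. Using \eqref{eq:young} for the partial blocks, we get
\[
|\cR(x,y)|\le e^{V_1(x)}\delta\la^{0.88}(r\vee\delta)^{1/3}.
\]
Also $|(e^{V_1(y)-V_1(x)}-1)I(y)|\le\la^{0.01}\eta(r\vee\delta)^{1/3}$, so \eqref{eq:close2} follows. Thus regularity of $V_0$ implies $\delta$-closeness, outside an event $B_0$ with $\bP_0(B_0)\le2e^{-L}+O(\delta^A)$.

\step{Step 3: Restoring the marginals.} Under $\bP_0$ the increments of $V_1$ have the right law, but those of $V_0$ do not. Let $\bP_1$ be the law under which the blocks are independent, $\sbb_i$ has exactly the law prescribed for $V_0$, and the conditional law of $\sv_i$ given $\sbb_i$ is unchanged. In case (A), $\bP_1=\bP_0$. In case (B), the total variation distance between $\bP_1$ and $\bP_0$ is $O(\la^{-A})$ for every $A$. This follows from Lemma \ref{lem:block} (i), since there are $O(R/\ell)$ blocks and $R\delta/\ell^2\le1$.

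Include in each block the Brownian component $\mathsf w_i$ of $\sbb_i$, and let $\varsigma^2$ be its variance. Define
\[
\frac{d\bP_2}{d\bP_1}=\exp\Big(\varsigma^{-2}\sum_i\int\sg_i'\,d\mathsf w_i-\frac{\varsigma^{-2}}2\sum_i\int(\sg_i')^2\Big).
\]
Apply the Cameron--Martin formula to one block after the other. It shows that $\bP_2$ is a probability under which the increments of $V_0$ have the prescribed law. By \eqref{eq:g},
\[
\sum_i\int(\sg_i')^2\le CR\,\se^2\delta/\ell^2\le C\se^2\la^{-1/15}.
\]
The exponential martingale inequality then shows that, outside an event $B_2$ with $\bP_2(B_2)\le e^{-L}$,
\[
\frac{d\bP_1}{d\bP_2}\ge1-C\se\sqrt L\,\la^{-1/30}\ge1-\la^{-0.01}.
\]

We now start from the given $V_0$. Sample a configuration of blocks from $\bP_2$, conditioned to produce the given increments. Keep it if $1-U\le d\bP_1/d\bP_2$. Otherwise replace it by an independent sample from the normalized measure $(\bP_1-\bP_2)_+$. The outcome has law $\bP_1$. Couple it maximally with a configuration of law $\bP_0$. Read $V_1$ from the latter, extend it independently outside the blocks, and normalize it at $0$.

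Let $B$ be the event that the first configuration lies in $B_2$, or the maximal coupling fails, or the last configuration lies in $B_0$. Its probability is as claimed. Outside $B$, if $U\ge\la^{-0.01}$, the three configurations coincide and Step 2 applies. \qed

\section{Convergence estimates}\label{sec:conv}

\subsection{Construction of the coupling}

Let $W,U,U'$ be independent, with $U$ and $U'$ uniform on $(0,1)$. Consider the sequences
\[
\delta_j=\exp(-j^{1/6}),\qquad \delta_i'=i^{-1/10}.
\]
For each large $j$, apply case (B) of Proposition \ref{prop:env} to $(W,U)$, with parameter $\delta_j$. This gives a L\'evy process $Y_j$.

For each large $i$, choose $j$ with $\delta_j\le\delta_i'<\delta_{j-1}$. Then $\delta_j/\delta_i'=1+O(\log^{-5}(1/\delta_i'))$, so case (A) applies to $(Y_j,U')$ with parameter $\delta_i'$. It gives a copy of the sequence $\xi$. We use this copy for every $\delta\in[\delta_i',\delta_{i-1}')$. For the remaining values of $\delta$ we use an arbitrary copy.

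The events $B$ have summable probabilities. The same two variables $U,U'$ serve for all indices, so the conditions on them hold for all small $\delta$. It is standard that, almost surely, the $\frac13$-H\"older constant of $W$ on unit subintervals of $[-a,a]$ is $O(\sqrt{\log(2+a)})$. For $a=R$ this is $O(\sqrt{\log\la})$. The regularity hypothesis of Proposition \ref{prop:env} thus holds for $W$, and then for $Y_j$.

By the Borel--Cantelli lemma, the following holds almost surely for all small $\delta$. In the chain
\begin{equation}\label{eq:chain}
W,\qquad Y_j,\qquad V^{\delta_i'},\qquad V^\delta ,
\end{equation}
the first pair is $\delta_j$-close on $[-R,R]$, and the second pair is $\delta_i'$-close there.

The third pair is $\delta$-close, with $I=0$. Indeed, both potentials come from the same bounded sequence, and $\delta/\delta_i'=1+O(\delta^{10})$. So on $[-R,R]$ they differ by $O(\sqrt\delta)$ everywhere, and by $O(\delta^8)$ outside a set of measure $O(\delta^8)$.

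Consequently there is a finite random $H_0\ge1$ with the following property. For $1\le a\le R$, each pair in \eqref{eq:chain} is $H(a)$-regular on $[-a,a]$ for its own mesh, where $H(a)=H_0\sqrt{\log(2+a)}$. For small $\delta$ we have $H(R)\le\la$.

\subsection{Proof of Theorem \ref{thm:main} (i) and Corollary \ref{cor:main}}

Let $F$ be $1$-Lipschitz. We may assume $F(0)=0$. Let $\chi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and be linear in between. Fix $a\ge1$ and put $a_n=2^na$. Define
\[
F_0=F\,\chi(\|\cdot\|/a_0),\qquad F_n=F\,\big(\chi(\|\cdot\|/a_n)-\chi(\|\cdot\|/a_{n-1})\big),\quad n\ge1 .
\]
These functionals are $5$-Lipschitz. The functional $F_n$ vanishes when $\|\gamma\|\ge2a_n$, and for $n\ge1$ it also vanishes when $\|\gamma\|\le a_{n-1}$. Let $N$ be the largest integer with $2a_N+2\le R$, and put $H_n=H(2a_n+2)$.

For $n\le N$, the expectations of $F_n$ do not change if $V^\delta$ is made constant on each side of $[-2a_n-1,2a_n+1]$. Apply Proposition \ref{prop:walk} to this potential, and Proposition \ref{prop:stab} to the three pairs in \eqref{eq:chain}. For $n=0$ we get
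\[
\big|\E^\omega[F_0(X^\delta)]-\E^\omega[F_0(X^c)]\big|\le C\delta\la+e^{C_TH(2a+2)^6}\delta\la^{0.9}.
\]
For $n\ge1$, only the event that one of the two coupled paths reaches distance $a_{n-1}$ contributes. The Cauchy--Schwarz inequality and \eqref{eq:K} give
\[
\big|\E^\omega[F_n(X^\delta)]-\E^\omega[F_n(X^c)]\big|\le e^{C_TH_n^6-c_Ta_n^2}\,\delta\la .
\]

The remainder $F-\sum_{n\le N}F_n$ is bounded by $\|\gamma\|\mathbf 1_{\|\gamma\|\ge R/8}$. Freezing the potential as above and using \eqref{eq:K}, we see that the probability of reaching a distance $b\ge1$ is at most $\exp(C_TH(b+2)^6-c_Tb^2)$. This holds for $X^c$ and all such $b$, and for $X^\delta$ when $b\le R-2$. Moreover $\|X^\delta\|\le C_T/\delta$ and $R^2=\la^{1.2}$. The remainder therefore contributes $o(\delta)$.

All these bounds are uniform in $F$. Hence, almost surely,
\[
\limsup_{\delta\to0}\frac{\cw_T(\delta)}{\delta\la}\le C+\sum_{n\ge1}\exp\big(C_TH_n^6-c_T4^na^2\big).
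\]
Since $H_n^6$ grows only like $\log^3(2^na)$, the series tends to $0$ as $a\to\infty$. This proves (i).

For $\delta$ bounded away from $0$, we use $\cw_T(\delta)\le C_T/\delta+\E^\omega\|X^c\|$, which is finite. Taking $F(\gamma)=h(\gamma_t)$ gives the corollary. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

The obstruction is the classical one from the law of large increments \cite{ER}. Let $n=\lfloor c_1\la\rfloor$ and $\tau=n\sh$. The functional
\[
F(\gamma)=\frac12\Big(\max_{(j+1)\tau\le T}|\gamma_{(j+1)\tau}-\gamma_{j\tau}|-n\delta\Big)_+
\]
is $1$-Lipschitz. It vanishes on every path of the walk, whatever the environment.

Choose $T_1\in(0,T]$, depending on $W$, such that $X^c$ leaves $(-1,1)$ before time $T_1$ with probability at most $1/4$. Until it leaves, $X^c$ agrees with the diffusion in the potential $W$ made constant on each side of $[-1,1]$. For small $\delta$, the string of this potential is $\theta_0$-flat at scale $\sqrt\tau$.

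By \eqref{eq:heat}, given the past, the increment of this diffusion over $[j\tau,(j+1)\tau]$ exceeds $3n\delta$ with probability at least $e^{-Cn}$. We fix $c_1=c_1(\ep)$ so that $e^{-Cn}\ge\sqrt\delta$. For small $\delta$ there are more than $1/\delta$ such intervals in $[0,T_1]$. So one of the increments exceeds $3n\delta$ with probability tending to $1$. It follows that
\[
\cw_T(\delta)\ge\E^\omega[F(X^c)]\ge n\delta/2
\]
for all small $\delta$, which proves (ii). \qed

\end{document}
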